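\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\prt}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{Single-Phase Criterion for Wave Breaking in the Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simple wave that breaks on entering a Bose-Einstein condensate at rest is studied in the Whitham theory for the Gross-Pitaevskii equation. The wave is a general monotonic front or a localized pulse. We prove that the dispersive shock wave remains single-phase for all times if and only if an explicit Abel transform of the second derivative of the inverse front profile is strictly increasing. The rear slope of a pulse has no influence on this criterion. When it holds, the solution is given by quadratures and is unique, also among multiphase solutions. The small-amplitude edge is found for any profile and any number of phases. The criterion holds for the profiles $(-x)^{1/n}$ with all real $n>1$, and the law of motion conjectured earlier for their small-amplitude edge is proved. Convexity of the inverse profile is not sufficient: perturbations of the case $n=2$ with arbitrarily small second derivative produce arbitrarily many phases.
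\end{abstract}

\maketitle

\section{Introduction}

When a nonlinear wave breaks in a medium with weak dispersion and negligible dissipation, an expanding zone of oscillations is formed, called a dispersive shock wave (DSW). Gurevich and Pitaevskii \cite{gp73} described this zone as a periodic wave whose parameters obey the Whitham equations \cite{whitham}, and their approach underlies most later work (see the reviews \cite{eh16,k21}). It presupposes that the oscillations have one phase. However, the Whitham equations are hyperbolic, and their solutions can break in turn. One must then pass to multiphase waves \cite{ffm}, which are selected by the variational conditions of Lax and Levermore \cite{ll83,jlm99}.

It is therefore important to know for which profiles secondary breaking never occurs. For the Korteweg-de Vries (KdV) equation, Tian \cite{tian} proved that a fixed sign of the third derivative of the inverse profile is sufficient. Grava \cite{grava} bounded the number of phases by similar conditions on higher derivatives. The hodograph construction was carried over to the defocusing nonlinear Schr\"odinger equation in \cite{ek95,ty99}. To our knowledge, no condition that is both necessary and sufficient has been given.

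DSWs have been observed in the Bose-Einstein condensate \cite{hoefer}, whose one-dimensional flow obeys the Gross-Pitaevskii equation
\begin{equation}
 i\psi_t+\tfrac12\psi_{xx}-|\psi|^2\psi=0 .
\end{equation}
Kamchatnov \cite{k18} considered a wave that enters a condensate at rest and has the profile $(-x)^{1/n}$ at the breaking instant. He solved the Whitham equations for $n=2,3$ and found the soliton edge for any monotonic profile. For general integer $n$ he obtained the small-amplitude edge at large times and conjectured its exact law. The KdV version of this problem was solved for real $n>1$ in \cite{k19a}, and edge laws for more general pulses were derived in \cite{k19b}. Isoard, Kamchatnov, and Pavloff \cite{ikp} applied the hodograph solution to a localized pulse and obtained equations for both edges. In these works the single-phase form of the DSW is assumed.

Here we determine exactly when this assumption is true, for monotonic fronts and for pulses. The hodograph potentials that we use are of known types \cite{gkm89,gke92,ek95,ikp}. The new step is to write the local count of wave crests as a weighted average of one function $N$ of the initial data. This settles the global inversion of the hodograph equations. A maximum principle in the spectral plane, modeled on \cite{ll83,jlm99}, then shows that the condition obtained is necessary.

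\section{Gurevich-Pitaevskii method}

Let the density of the condensate at rest be $\rho_0=c^2$, $c>0$. In a DSW entering this state, two Riemann invariants are constant, $\la_1=-c$ and $\la_2=c$. We denote the other two by $a=\la_3\leq b=\la_4$. Subscripts $a,b$ will mean partial derivatives. The density is \cite{k18}
\begin{align*}
 \rho={}&\tfrac14(b-a-2c)^2\\
 &+2c(b-a)\,{\rm sn}^2\big(\sqrt{(b-c)(a+c)}\,(x-Vt),m\big),
\end{align*}
up to a phase shift, where
\[
 V=\frac{a+b}2,\qquad m=\frac{2c(b-a)}{(b-c)(a+c)} .
\]
In terms of the wavelength $L$, the Whitham equations read \cite{fl86,pavlov}
\begin{equation}\label{whi}
\begin{split}
 &\prt_ta+v_3\prt_xa=0,\qquad v_3=V-L/(2L_a),\\
 &\prt_tb+v_4\prt_xb=0,\qquad v_4=V-L/(2L_b).
\end{split}
\end{equation}

For any smooth function $F(\mu)$, the average
\[
 \langle F\rangle=\frac2\pi\int_0^{\pi/2}F(a\cos^2\theta+b\sin^2\theta)\,d\theta
\]
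solves the Euler-Poisson equation
\begin{equation}\label{ep}
 W_b-W_a=2(b-a)W_{ab}.
\end{equation}
The wavelength is such an average:
\begin{equation}\label{L}
 L=\frac{2K(m)}{\sqrt{(b-c)(a+c)}}=\pi\Big\langle\frac1{p_0}\Big\rangle,\quad
 p_0=\sqrt{\mu^2-c^2}.
\end{equation}
The derivatives of $1/p_0$ alternate in sign, so every partial derivative of $L$ of order $j$ has the sign $(-1)^j$. In particular,
\[
 v_4-v_3=(b-a)\frac{LL_{ab}}{L_aL_b}>0\quad\text{for } a<b .
\]

Given a solution $W$ of Eq.~(\ref{ep}), we put
\begin{equation}\label{hod}
\begin{split}
 \cN&=-W_{ab}/L_{ab},\\
 t&=-2(W_b+\cN L_b)=-2(W_a+\cN L_a),\\
 x&=Vt+W+\cN L .
\end{split}
\end{equation}
The two expressions for $t$ agree because both $W$ and $L$ satisfy (\ref{ep}). These formulas are the generalized hodograph equations $x-v_it=W-(L/\prt_iL)\prt_iW$ \cite{tsarev,gke92}, solved for $x$ and $t$. Their differentiation gives
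\begin{equation}\label{der}
\begin{split}
 &t_a=-2L_b\cN_a,\qquad t_b=-2L_a\cN_b,\\
 &dx-Vdt=L\,d\cN .
\end{split}
\end{equation}
Thus $\cN$ counts the wavelengths along the DSW. It also follows that $x_a=v_4t_a$ and $x_b=v_3t_b$. Wherever $t_at_b\neq0$, the map (\ref{hod}) is therefore locally invertible and its inverse solves (\ref{whi}). On a line $t={\rm const}$ we have
\begin{equation}\label{dx}
 dx=(v_4-v_3)\,t_a\,da .
\end{equation}
Computing $t_{ab}$ from (\ref{der}) in two ways, we also obtain
\begin{equation}\label{Nab}
 2(b-a)L_{ab}\,\cN_{ab}=L_{aa}\cN_b-L_{bb}\cN_a .
\end{equation}

To allow for more phases we use the spectral form of the theory \cite{ffm,fl86,pavlov}. The Riemann invariants are the ends of finitely many gaps on the real axis. The first gap begins at $-c$, and the number of the other gaps is the number of phases. Let $R(\la)$ be the monic polynomial with simple zeros at the gap ends. The quasimomentum $p$ and the quasienergy $q$ are integrals of the form $\int_{-c}^\la({\rm polynomial})\,d\la/\sqrt R$. They are fixed by $p=\la+O(1)$ and $q=\la^2+O(1)$ at infinity, and by zero increments across each gap. They are analytic for $\im\la>0$, and we use the following standard properties of their boundary values:
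\begin{itemize}
\item $\im p>0$ in the gaps, and $\im p=\im q=0$ elsewhere;
\item $\re p$ is nondecreasing;
\item $\re p$ and $\re q$ are constant on each gap and vanish on the first one.
\end{itemize}
For any number of phases the Whitham equations are equivalent to
\begin{equation}\label{ffm}
 \prt_tp+\prt_xq=0 .
\end{equation}
A single gap $(-c,\la_+)$ gives $p=\sqrt{(\la+c)(\la-\la_+)}$. The state of rest has $p=p_0$ and $q=\la p_0$. When an additional gap closes or merges with the first one, $p$ and $q$ stay bounded and tend, for $\im\la>0$, to their single-gap values.

\section{Dispersionless limit}

The dispersionless Riemann invariants are $\la_\pm=u/2\pm\sqrt\rho$, where $u$ is the flow velocity. In a simple wave moving to the right, $\la_-=-c$, and each value of $\la_+$ travels with the velocity $v_+=(3\la_+-c)/2$.

Let the continuous profile $\la_+=\la_0(x)$ be given at the breaking instant $t=0$, with $\la_0=c$ for $x\geq0$. Its front is $x=-f(\la)$, $c\leq\la<\Lambda$. We assume that $f$ is smooth on $(c,\Lambda)$, that $f'>0$, and that for some $\nu>1$
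\begin{equation}\label{root}
 f^{(j)}(\la)=O\big((\la-c)^{\nu-j}\big),\quad j=0,\dots,3,
\end{equation}
as $\la\to c$. We consider two kinds of profiles.

(M) {\it Monotonic front.} The front fills the half-line $x<0$, and $f(\la)/\la\to\infty$ as $\la\to\Lambda\leq\infty$.

(P) {\it Pulse.} The profile has a smooth maximum $\Lambda$ with $\la_0''<0$ there. Behind it lies a rear slope $x=-g(\la)$, with $g$ smooth and $g'<0$ on $(c,\Lambda)$. The value $g(c)$ is finite, and $\la_0=c$ for $x\leq-g(c)$.

The front enters the theory through the Abel transform
\begin{equation}\label{U}
 U(\la)=\frac12\int_0^1\frac{f\big(c+\xi(\la-c)\big)}{\sqrt{1-\xi}}\,d\xi ,
\end{equation}
which is smooth on $(c,\Lambda)$ and also obeys (\ref{root}). An integration by parts relates it to the WKB phase,
\begin{equation}\label{S}
 S(\la)=\int_{-f(\la)}^0\sqrt{(\la+c)(\la-\la_0(x))}\,dx=p_0U .
\end{equation}
We introduce the group velocity $v$ of linear waves and their displacement $d$:
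\begin{equation}\label{vd}
\begin{split}
 v&=\frac{(\la p_0)'}{p_0'}=2\la-\frac{c^2}{\la},\\
 d&=\frac{S'}{p_0'}=U+\frac{\la^2-c^2}{\la}\,U' .
\end{split}
\end{equation}
Replacing $(1-\xi)^{-1/2}$ by $1$ in (\ref{U}), we find $d\geq U+(\la-c)U'\geq f/2$. In case (P), $f'$ grows like $(\Lambda-\la)^{-1/2}$, and so $U'\to\infty$ as $\la\to\Lambda$. Hence $d/v\to\infty$ as $\la\to\Lambda$ in both cases.

Put $w=(1/p_0)''=(2\la^2+c^2)/p_0^5$ and $N=U''/(\pi w)$. Explicitly,
\begin{equation}\label{N}
 N(\la)=\frac{(\la+c)^{5/2}}{2\pi(2\la^2+c^2)}
 \int_c^\la\frac{(\mu-c)^2f''(\mu)}{\sqrt{\la-\mu}}\,d\mu .
\end{equation}
Direct differentiation shows that the function $t_+=d'/v'$ satisfies
\begin{equation}\label{tp}
 t_+=U'+\frac{\pi\la N}{p_0^3},\qquad t_+'=\frac{\pi\la}{p_0^3}\,N' .
\end{equation}
By (\ref{root}), $N$ and $t_+$ tend to zero as $\la\to c$.

We now define a solution without fixing the number of phases. As in the Lax-Levermore theory, the diagram of the Riemann invariants may fold many times, but each horizontal line crosses it as often as at $t=0$. A {\it modulation solution} is thus a pair of continuous functions $Y(\mu,t)<X(\mu,t)$, $c<\mu<\Lambda$, $t\geq0$, with the following properties.

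(a) $X(\mu,0)=-f(\mu)$, and $X$ is bounded above on bounded time intervals. In case (P), $Y(\mu,0)=-g(\mu)$, and $Y$ is likewise bounded below. In case (M), $Y\equiv-\infty$.

(b) The set $\Gamma(x,t)=\{\mu:\,Y<x<X\}$ is a finite union of bounded intervals. These intervals and $(-c,c)$ are the gaps at $(x,t)$, touching intervals being merged.

(c) The corresponding $p$ and $q$ are locally bounded. For $\im\la>0$ they are continuous in $(x,t)$ and satisfy (\ref{ffm}) in integral form: the integral of $p\,dx-q\,dt$ around any rectangle vanishes.

We shall prove the following statements in both cases (M) and (P).

{\it 1. A modulation solution with at most one phase at every point $(x,t)$ exists if and only if $N$ is strictly increasing on $(c,\Lambda)$.}

{\it 2. For any profile there is at most one modulation solution. Whatever its number of phases, the right boundary $x_+=\sup_\mu X$ of the wave is}
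\begin{equation}\label{front}
 x_+(t)=\max_{c\leq\la<\Lambda}\,[\,v(\la)\,t-d(\la)\,].
\end{equation}

\section{Dispersive shock wave}

In this section and the next two we assume that $N$ is strictly increasing, and we construct the solution. Under this assumption $N>0$ and $U''>0$. In the triangle $c<a\leq b<\Lambda$ we take
\begin{equation}\label{W}
 W=-\langle U\rangle .
\end{equation}
For any $F$ we have
\[
 \langle F\rangle_{ab}=\frac1{\pi(b-a)^2}\int_a^bF''(\mu)\sqrt{(\mu-a)(b-\mu)}\,d\mu .
\]
Applying this to $U$ and to $1/p_0$, we arrive at the key formula
\begin{equation}\label{avg}
 \cN(a,b)=\frac{\int_a^bN(\mu)\,w(\mu)\sqrt{(\mu-a)(b-\mu)}\,d\mu}
 {\int_a^bw(\mu)\sqrt{(\mu-a)(b-\mu)}\,d\mu}.
\end{equation}
Thus $\cN$ is the mean of $N$ with respect to a probability measure $P$ on $(a,b)$. The weight vanishes at both ends, so we may differentiate under the integral signs:
\begin{equation}\label{cov}
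\begin{split}
 \cN_a&={\rm Cov}\Big(N,\,-\frac1{2(\mu-a)}\Big),\\
 \cN_b&={\rm Cov}\Big(N,\,\frac1{2(b-\mu)}\Big).
\end{split}
\end{equation}
Here ${\rm Cov}(F_1,F_2)$ is the covariance with respect to $P$, equal to
\[
 \tfrac12\!\iint[F_1(\mu)-F_1(\mu')][F_2(\mu)-F_2(\mu')]\,dP\,dP' .
\]
All the functions in (\ref{cov}) are strictly increasing in $\mu$. Both covariances are therefore positive (Chebyshev's inequality), and (\ref{der}) gives
\begin{equation}\label{pos}
 t_a>0,\quad t_b>0\qquad(c<a<b<\Lambda).
\end{equation}

On the diagonal $a=b=\la$ the amplitude vanishes, and formulas (\ref{hod}) reduce to
\begin{equation}\label{diag}
 \cN=N(\la),\quad t=t_+(\la),\quad x=v(\la)\,t_+(\la)-d(\la).
\end{equation}
This is the small-amplitude edge. It is a $C^1$ curve with $dx/dt=v$. As we shall see, $\cN=0$ at the other edge. Hence $N(\la)$ is the number of wavelengths in the DSW at the instant $t_+(\la)$. The second formula in (\ref{tp}) then agrees with the rate at which crests enter a DSW according to Ref.~\cite{gp87}.

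\section{Law of motion of the soliton edge}

Let $a\to c$ with $b>c$ fixed. The expansion of $K(m)$ at $m=1$ gives $L=-A\ln(a-c)+B$. Here $A$ and $B$ are analytic in $(a,b)$, and $A(c,b)=[2c(b-c)]^{-1/2}$. Since $A_b\neq0$, the ratios $L/L_{ab}$ and $L_b/L_{ab}$ tend to zero together with their $b$-derivatives.

Each $b$-derivative of (\ref{W}) brings a factor $\sin^2\theta\leq(\mu-c)/(b-a)$. By (\ref{root}), the functions $W,W_b,W_{bb}$ are therefore continuous up to $a=c$, and $W_{ab},W_{abb}$ are bounded there. Consequently, $\cN\to0$ and
\begin{equation}\label{lim}
 t\to t_-(b)=-2W_b(c,b),\quad t_b\to t_-'(b),
\end{equation}
while $x\to Vt_-+W(c,b)$.

Write $z=b-c$. We substitute (\ref{U}) into (\ref{W}), change the order of integration, and use
\[
 \frac1\pi\int_s^z\frac{d\zeta}{\zeta\sqrt{(\zeta-s)(z-\zeta)}}=\frac1{\sqrt{sz}} .
\]
The result is
\[
 W(c,b)=-\frac1{2\sqrt z}\int_0^z\frac{f(c+s)}{\sqrt s}\,ds ,
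\]
so that $W+2zW_b=-f(b)$ at $a=c$. Since $v_+(b)=V+z$, we obtain
\begin{equation}\label{sol}
\begin{split}
 x_-&=v_+(b)\,t_--f(b),\\
 t_-&=z^{-3/2}\int_{-f(b)}^0\sqrt{\la_0(x)-c}\,dx .
\end{split}
\end{equation}
The first equation is the condition of matching with the dispersionless solution. The second is the law found in \cite{k18}.

From (\ref{lim}) we have $t_-'=2\langle U''\sin^4\theta\rangle>0$, and from (\ref{sol}),
\begin{equation}\label{fprime}
 f'=\tfrac32t_-+zt_-' .
\end{equation}
Let $b_-(t)$ be the inverse of $t_-(b)$. For $\la\geq b_-(t)$ it follows that $f'(\la)>\frac32t_-(\la)\geq\frac32t$. Thus the dispersionless front $x=v_+(\la)t-f(\la)$ is single-valued behind the soliton edge.

We can now complete case (M). Integration of (\ref{fprime}) gives $f\leq\frac32zt_-$. Therefore $t_-$, and with it $t_+\geq t_-$, increases from $0$ to $\infty$ on $(c,\Lambda)$. By (\ref{pos}), each level line $t(a,b)={\rm const}>0$ is a decreasing curve that joins $(c,b_-(t))$ to the diagonal. By (\ref{dx}), $x$ increases strictly along it from $x_-(t)$ to $x_+(t)$. Both edges tend to the origin as $t\to0$.

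Hence (\ref{hod}) maps the triangle one-to-one onto the wedge $x_-(t)\leq x\leq x_+(t)$. The sets $t\leq{\rm const}$ are compact, so the inverse map is continuous up to the edges. Inside the wedge it is smooth, solves (\ref{whi}), and has $\prt_xa>0>\prt_xb$.

We join this solution to the dispersionless one on the left and to the state of rest on the right. The resulting diagram of invariants is a continuous graph $x=X(\mu,t)$. The functions $p$ and $q$ satisfy (\ref{ffm}) in each of the three zones and are continuous across the two $C^1$ edges. Thus (a)--(c) hold, and there is at most one phase everywhere.

\section{Localized pulse}

In case (P), Eq.~(\ref{W}) describes the part of the DSW ahead of the crest of the pulse. Near the maximum, $f''=O((\Lambda-\mu)^{-3/2})$, and hence $U''=O((\Lambda-\mu)^{-1})$. The integrals for $W$, $W_b$, $\cN$, and $\cN_a$ therefore extend continuously to $b=\Lambda$, $a<\Lambda$, and $t_a>0$ there for $a>c$. Moreover, $t_+\geq U'\to\infty$ as $\la\to\Lambda$. The preceding construction applies until the finite time $t_m=t_-(\Lambda)$, at which the soliton edge reaches the crest. The rear slope is a rarefaction and does not break.

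For $t>t_m$ we need a second sheet $c\leq a<b\leq\Lambda$ of the hodograph plane (cf.\ \cite{gkm89,ikp}). On it we take $W=-\langle U\rangle+\widetilde W$, where
\begin{equation}\label{W2}
\begin{split}
 \widetilde W&=\frac1\pi\int_b^\Lambda\frac{\sigma(\mu)\,d\mu}{\sqrt{(\mu-a)(\mu-b)}},\\
 \sigma(\mu)&=\int_{\la_0>\mu}\sqrt{\frac{\la_0(x)-\mu}{\mu-c}}\,dx .
\end{split}
\end{equation}
The function $\sigma$ is positive and decreasing, with $\sigma(\Lambda)=0$. It is smooth on $(c,\Lambda]$ because the maximum is nondegenerate. Shifting the integration variable by $b$, we find
\begin{equation}\label{W2b}
 \prt_a^j\widetilde W_b=\frac{\kappa_j}\pi\int_b^\Lambda
 \frac{\prt}{\prt\mu}\bigg[\frac{\sigma(\mu)}{(\mu-a)^{j+1/2}}\bigg]\frac{d\mu}{\sqrt{\mu-b}}<0 ,
\end{equation}
where $\kappa_0=1$, $\kappa_1=\frac12$, $\kappa_2=\frac34$. One integration by parts verifies (\ref{ep}). Both $\widetilde W$ and the derivatives (\ref{W2b}) vanish at $b=\Lambda$, so $x$ and $t$ agree on the two sheets along this line.

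At $a=c$ the integral over $\mu$ is elementary:
\[
 \widetilde W(c,b)=\int_{\la_0>b}\bigg(\sqrt{\frac{\la_0(x)-c}{b-c}}-1\bigg)dx .
\]
Therefore $\widetilde W+2z\widetilde W_b=f(b)-g(b)$ at $a=c$. The limits (\ref{lim}) remain valid, and (\ref{sol}) holds with $g$ in place of $f$. Thus the soliton edge matches the rear slope. On this sheet $t_-'(b)<0$, and $t_-\to\infty$ as $b\to c$.

It remains to find the signs of $t_a$ and $t_b$. The function $\cN$ is now the sum of (\ref{avg}) and $-\widetilde W_{ab}/L_{ab}$. By (\ref{W2b}), the numerator $-\widetilde W_{ab}$ is positive and increases with $a$, while $L_{ab}$ is positive and decreases with $a$. Hence $\cN_a>0$.

Next, $t_b\to t_-'<0$ as $a\to c$, so $\cN_b<0$ for $a$ close to $c$. At any zero of $\cN_b$, Eq.~(\ref{Nab}) gives $\cN_{ab}<0$. So $\cN_b$ cannot reach zero from below as $a$ grows. We conclude that
\begin{equation}\label{pos2}
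 t_a>0,\qquad t_b<0
\end{equation}
throughout the second sheet, for any rear slope. Finally, (\ref{W2b}) shows that $\cN\to\infty$ as $a\to b<\Lambda$. Since $W_b<0$, we then have $t\geq-2\cN L_b\to\infty$.

Fix $t>t_m$. By (\ref{pos2}), the level line starts at the side $a=c$ of the second sheet and rises to a point $(a_*,\Lambda)$ without meeting the diagonal. By (\ref{pos}), it then descends on the first sheet to the diagonal. The coordinate $a$ increases along the whole line, and so does $x$ by (\ref{dx}). As before, the map (\ref{hod}) has a continuous global inverse.

At fixed $t$, the invariant $a$ increases with $x$, while $b$, continued by $\la_+$ behind the soliton edge, has a single maximum. Each level $\mu$ thus lies in a gap on one interval $Y<x<X$. The crest $b=\Lambda$ is one more $C^1$ curve across which $p$ and $q$ are continuous. Hence (a)--(c) hold, and the sufficiency in statement 1 is proved.

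\section{Law of motion of the small-amplitude edge}

We now drop the assumption on $N$ and consider any modulation solution. Fix $(x,t)$ and define
\begin{equation}\label{G}
 G(\la)=\int_x^\infty[\,p(\la;x',t)-p_0(\la)\,]\,dx' .
\end{equation}
By (a), the integration range is finite. By dominated convergence, $G$ is continuous up to the real axis, and the integral form of (\ref{ffm}) holds for real $\la$ as well.

Let $h=\im G$, continued evenly into the lower half-plane. It tends to zero at infinity and vanishes on $(-\infty,-c]$ and $[\Lambda,\infty)$. It is harmonic across $(-c,c)$, where $\re G=0$. On $[c,\Lambda)$ it is nonnegative, so $h\geq0$ everywhere.

In case (P) let $h_\infty(\mu)=\int_{-\infty}^\infty\im p\,dx$, which is conserved by (\ref{ffm}). In case (M) put $h_\infty=\infty$. For $c<\mu<\Lambda$ we then have $0\leq h\leq h_\infty$ and
\begin{equation}\label{hXY}
 h>0\iff x<X,\qquad h<h_\infty\iff x>Y .
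\end{equation}

For the same $\mu$ define
\[
 \Psi(\mu)=S(\mu)+\re\int_{(0,0)}^{(x,t)}(p\,dx-q\,dt),
\]
with the integral taken along any staircase path. A path through the region of rest gives
\begin{equation}\label{Psi}
 \re G=\varphi-\Psi,\qquad \varphi=(x-\mu t)p_0+S .
\end{equation}
By (\ref{vd}), $\varphi'=p_0'\,(x-vt+d)$.

Suppose that $\mu\in\Gamma(x,t)$. Choose instead a path that runs along $t=0$ into the strip $Y(\mu,\cdot)<x<X(\mu,\cdot)$ and then stays inside it. The same path serves for all nearby values of $\mu$. Its first part contributes $-S$ by (\ref{S}). On its second part, $\re p$ and $\re q$ are locally independent of $\mu$. Hence $\Psi$ is constant near $\mu$.

A point outside the strip is reached from the strip by a shift in $x$, and $\re p$ is nondecreasing in $\mu$. Together with (\ref{hXY}), this gives, in the sense of distributions near $\mu$,
\begin{equation}\label{ineq}
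\begin{split}
 \Psi'\leq0&\quad\text{if }h(\mu)>0,\\
 \Psi'\geq0&\quad\text{if }h(\mu)<h_\infty(\mu).
\end{split}
\end{equation}
These are the Lax-Levermore inequalities for our problem. By the Cauchy-Riemann equations, near the interval $(c,\Lambda)$
\begin{equation}\label{lap}
 \Delta h=2(\varphi'-\Psi')\,\delta(\im\la).
\end{equation}

Let $h_1$ and $h_2$ correspond to two modulation solutions at the same point $(x,t)$. If $h_1>h_2$ at some $\mu\in(c,\Lambda)$, then $h_1>0$ and $h_2<h_\infty$ there. By (\ref{ineq}) and (\ref{lap}), $\Delta(h_1-h_2)\geq0$ near this $\mu$. Thus $\max(h_1-h_2,0)$ is subharmonic except possibly at the single point $c$, which is removable by continuity. It vanishes at infinity and hence identically. By symmetry $h_1=h_2$, and (\ref{hXY}) shows that the two solutions coincide.

Denote the right-hand side of (\ref{front}) by $M(t)$. The maximum is attained because $d/v\to\infty$. If $x\geq M(t)$, then $\varphi'\geq0$, and $h$ is subharmonic wherever it is positive (with the point $c$ again removable). Therefore $h=0$, and $X\leq M$.

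Conversely, let $x<v(\mu)t-d(\mu)$, so that $\varphi'<0$ near $\mu$. If $h(\mu)$ were zero, (\ref{ineq}) and (\ref{lap}) would make $h$ a nonconstant superharmonic function near $\mu$ with a minimum at $\mu$. This is impossible. Hence
\begin{equation}\label{XM}
 v(\mu)t-d(\mu)\leq X(\mu,t)\leq M(t),
\end{equation}
and statement 2 is proved.

Suppose now that the maximum in (\ref{front}) is attained at $k$ points $c<\mu_1<\dots<\mu_k$. By (\ref{XM}), all of them belong to $\Gamma(x,t)$ when $x$ is slightly less than $x_+$. Assume that two of the points $c,\mu_1,\dots,\mu_k$ lie in the closure of one gap along a sequence $x\to x_+$. Then $\re p$ is constant between them. But $p\to p_0$ boundedly in the upper half-plane, so the boundary values converge weakly, and $p_0$ is strictly increasing on $(c,\infty)$. This contradiction shows that {\it there are at least $k$ phases immediately behind the edge.}

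Finally, let the solution have at most one phase everywhere. The derivative of $vt-d$ with respect to $\la$ is $v'(t-t_+)$, and $t_+(c)=0$. For $t>0$ the maximum is therefore attained in $(c,\Lambda)$, at a point $\la(t)$ that is unique by the preceding paragraph. For $t=0$ it is attained only at $c$. Being unique, $\la(t)$ is continuous, and it satisfies
\[
 t_+(\la(t))=t .
\]
So $\la(t)$ is one-to-one and hence increasing. It tends to $\Lambda$ because $t_+$ is finite on $(c,\Lambda)$. Its inverse $t_+$ is thus strictly increasing on all of $(c,\Lambda)$, and so is $N$ by (\ref{tp}). This completes the proof of statement 1.

\section{Examples}

\subsection{A simple sufficient condition}

The criterion holds whenever $\Phi=(\la-c)^2f''$ is nondecreasing. Indeed, $\Phi$ is then positive by (\ref{root}) and the condition $f'>0$. We have
\[
 N=\frac{(\la-c)^{1/2}(\la+c)^{5/2}}{2\pi(2\la^2+c^2)}
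 \int_0^1\frac{\Phi\big(c+\xi(\la-c)\big)}{\sqrt{1-\xi}}\,d\xi ,
\]
and the logarithmic derivative of the prefactor is
\[
 \frac{2\la(\la-c)^2+c^2(5\la-2c)}{(\la^2-c^2)(2\la^2+c^2)}>0 .
\]
This condition is weaker than the condition $f''>0$, $f'''\geq0$ of Tian's type.

\subsection{Case with arbitrary real $n>1$}

For $f=(\la-c)^n$, the function $\Phi=n(n-1)(\la-c)^n$ increases. The DSW is therefore single-phase for every $n>1$, including the range $1<n<2$, where $f'''<0$. We find
\[
 U=B_n(\la-c)^n,\qquad B_n=\frac{4^n\Gamma(n+1)^2}{\Gamma(2n+2)},
\]
and the solution is given by (\ref{hod}) with
\begin{equation}
 W=-B_n(b-c)^n\,{}_2F_1\Big(-n,\tfrac12;1;\frac{b-a}{b-c}\Big).
\end{equation}
This is the KdV potential of \cite{k19a} with shifted arguments. For $n=2,3$ it reduces to the polynomials of \cite{k18}. Equation (\ref{diag}) becomes
\[
 x_+-\Big(2\la-\frac{c^2}\la\Big)t=-B_n(\la-c)^n\Big(n+1+\frac{nc}\la\Big).
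\]
This is the relation conjectured for integer $n$ in Eq.~(62) of \cite{k18}, where $A_n=-B_n$. With $y=\la/c\geq1$, the exact law of motion is
\begin{equation}
\begin{split}
 t&=\frac{nB_nc^{n-1}(y-1)^{n-1}}{2y^2+1}\,[(n+1)y^2+(n-1)y+1],\\
 x_+&=\frac{B_nc^n(y-1)^{n-1}}{2y^2+1}\,[\,2(n^2-1)y^3\\
 &\quad+2(n^2-n+1)y^2-(n-1)^2y-n^2+n+1\,].
\end{split}
\end{equation}
The number of wavelengths in the DSW at this instant is
\[
 N=\frac{n(n-1)B_nc^{n+1}}{\pi}\,\frac{(y-1)^{n+1/2}(y+1)^{5/2}}{2y^2+1}.
\]

\subsection{Convex profiles with many phases}

If $f$ is convex, the dispersionless curve $x=v_+(\la)t-f(\la)$ has only one fold at every $t>0$. Nevertheless, this places no bound on the number of phases.

Start from $f=(\la-c)^2$, choose $\la_*>c$, and put $t_*=t_+(\la_*)$. The function $e=x_+(t_*)-vt_*+d$ is nonnegative and vanishes only at $\la_*$, where it is $O((\la-\la_*)^2)$. Take a smooth function $0\leq\chi\leq1$ supported in $(-1,1)$ and equal to $1$ at exactly $k$ points, one of which is $0$. For small $\varepsilon$, add to $d$ the term
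\[
 \tilde d=-e(\la)\,\chi\big((\la-\la_*)/\varepsilon\big).
\]
Then $e$ is replaced by $e(1-\chi)\geq0$, so the maximum in (\ref{front}) at $t=t_*$ is attained at exactly $k$ points.

To find the corresponding change $\tilde f$ of the profile, put $s=(\la+c)^{-1/2}\int_c^\la p_0'\tilde d\,d\mu$. Abel inversion of (\ref{U}) and (\ref{S}) gives
\[
 \tilde f(\la)=\frac2\pi\int_c^\la\frac{s'(\mu)\,d\mu}{\sqrt{\la-\mu}},\quad
 \tilde f''(\la)=\frac2\pi\int_c^\la\frac{s'''(\mu)\,d\mu}{\sqrt{\la-\mu}} .
\]
We have $\tilde d^{(j)}=O(\varepsilon^{2-j})$ for $j\leq2$. Thus $s'''$ vanishes for $\mu<\la_*-\varepsilon$, is $O(1)$ for $|\mu-\la_*|\leq\varepsilon$, and is $O(\varepsilon^3)(\mu+c)^{-7/2}$ for $\mu>\la_*+\varepsilon$. It follows that $\sup|\tilde f''|=O(\varepsilon^{1/2})$.

The perturbed profile is smooth, strictly convex, of kind (M), and unchanged near $c$. Yet any modulation solution for it has at least $k$ phases behind the edge at $t=t_*$.

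\section{Conclusion}

For a simple wave entering a condensate at rest, the single-phase Gurevich-Pitaevskii solution exists for all times precisely when the function (\ref{N}) is strictly increasing. Equivalently, the maximum in (\ref{front}) is always attained at one point, so that the path of the small-amplitude edge has no corners. Secondary breaking anywhere in the wave is thus excluded by a condition on this edge alone, and the rear slope of a pulse cannot cause it.

These results concern the modulation equations. We have not proved the convergence of solutions of the Gross-Pitaevskii equation to the modulated wave. When the criterion fails, we have shown that any modulation solution has at least two phases somewhere and have found its leading edge, but we have not constructed its interior.

\begin{thebibliography}{99}

\bibitem{gp73} A. V. Gurevich and L. P. Pitaevskii, Sov. Phys. JETP {\bf 38}, 291 (1974).

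\bibitem{whitham} G. B. Whitham, Proc. Roy. Soc. London A {\bf 283}, 238 (1965).

\bibitem{eh16} G. A. El and M. A. Hoefer, Physica D {\bf 333}, 11 (2016).

\bibitem{k21} A. M. Kamchatnov, {\it Gurevich-Pitaevskii problem and its development}, arXiv:2104.14835.

\bibitem{ffm} H. Flaschka, M. G. Forest, and D. W. McLaughlin, Commun. Pure Appl. Math. {\bf 33}, 739 (1980).

\bibitem{ll83} P. D. Lax and C. D. Levermore, Commun. Pure Appl. Math. {\bf 36}, 253, 571, 809 (1983).

\bibitem{jlm99} S. Jin, C. D. Levermore, and D. W. McLaughlin, Commun. Pure Appl. Math. {\bf 52}, 613 (1999).

\bibitem{tian} F. R. Tian, Commun. Pure Appl. Math. {\bf 46}, 1093 (1993).

\bibitem{grava} T. Grava, {\it From the solution of the Tsarev system to the solution of the Whitham equations}, arXiv:nlin/0007016.

\bibitem{ek95} G. A. El and A. L. Krylov, Phys. Lett. A {\bf 203}, 77 (1995).

\bibitem{ty99} F. R. Tian and J. Ye, Commun. Pure Appl. Math. {\bf 52}, 655 (1999).

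\bibitem{hoefer} M. A. Hoefer, M. J. Ablowitz, I. Coddington, E. A. Cornell, P. Engels, and V. Schweikhard, Phys. Rev. A {\bf 74}, 023623 (2006).

\bibitem{k18} A. M. Kamchatnov, JETP {\bf 127}, 903 (2018); arXiv:1812.10683.

\bibitem{k19a} A. M. Kamchatnov, {\it Self-similar wave breaking in dispersive Korteweg-de Vries hydrodynamics}, arXiv:1810.04844.

\bibitem{k19b} A. M. Kamchatnov, {\it Dispersive shock waves theory for non-integrable equations}, arXiv:1809.08553.

\bibitem{ikp} M. Isoard, A. M. Kamchatnov, and N. Pavloff, {\it Wave breaking and formation of dispersive shock waves in a defocusing nonlinear optical material}, arXiv:1902.06975.

\bibitem{gkm89} A. V. Gurevich, A. L. Krylov, and N. G. Mazur, Sov. Phys. JETP {\bf 68}, 966 (1989).

\bibitem{gke92} A. V. Gurevich, A. L. Krylov, and G. A. El, Sov. Phys. JETP {\bf 74}, 957 (1992).

\bibitem{fl86} M. G. Forest and J. E. Lee, in {\it Oscillation Theory, Computation, and Methods of Compensated Compactness}, Springer, New York (1986).

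\bibitem{pavlov} M. V. Pavlov, Theor. Math. Phys. {\bf 71}, 584 (1987).

\bibitem{tsarev} S. P. Tsarev, Math. USSR Izv. {\bf 37}, 397 (1991).

\bibitem{gp87} A. V. Gurevich and L. P. Pitaevskii, Sov. Phys. JETP {\bf 66}, 490 (1987).

\end{thebibliography}

\end{document}
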